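\documentclass[11pt,twoside,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\newtheorem{df}[te]{Definition}
\newtheorem{rem}[te]{Remark}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\ve{\varepsilon}
\def\f{\varphi}
\def\CC{{\mathcal C}}
\def\HI{{\mathcal C}^{\rm hi}}
\def\PL{{\mathcal C}^{\rm pl}}
\def\DE{{\mathcal C}^{\rm d}}
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\Homeo{\mathop{\rm Homeo}\nolimits}
\def\Emb{\mathop{\rm Emb}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf HOMEOMORPHISMS OF HEREDITARILY INDECOMPOSABLE\\[1mm] CONTINUA AND OF THEIR PRODUCTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

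\begin{abstract}
\noindent
Let $\HI$ be the class of nondegenerate hereditarily indecomposable metric continua.
Let $\CC$ consist of those members of $\HI$ which embed in the plane, together with those in which every nonempty open set
contains a nondegenerate continuum that is chainable or not tree-like.
For each $Z\in\HI$ and each countable product $X=\prod_{i\in I}X_i$ of members of $\HI$ we prove:
\begin{itemize}\itemsep -0.2mm
\item[\rm (a)] The homeomorphism group of $Z$ contains no nondegenerate continuum,
and neither does the space of embeddings of any nondegenerate continuum into $Z$;
\item[\rm (b)] If $E$ and $Y$ are continua and all proper subcontinua of $E$ are chainable,
then each map $E\times Y\to Z$ depends on at most one variable;
\item[\rm (c)] If at most one $X_i$ lies outside $\CC$, then each homeomorphism of $X$ onto a countable product of members of $\HI$
is a product of homeomorphisms followed by a permutation of coordinates.
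\end{itemize}
Statement (a) extends a theorem of Lewis from the pseudo-arc to all of $\HI$.
Statement (c) covers all countable products of hereditarily indecomposable plane continua.
Products with two factors outside $\CC$ are left open.
\end{abstract}

\section{Introduction}\label{S1}
A continuum is {\it hereditarily indecomposable} iff any two of its subcontinua are nested or disjoint.
Such a continuum $Z$ contains no arc, so every isotopy of $Z$ is constant.
Allowing an arbitrary continuum of parameters we arrive at a much harder question:
{\it can the group $\Homeo(Z)$ contain a nondegenerate continuum?}
Lewis \cite{Lew} showed that it cannot if $Z$ is the pseudo-arc.
Illanes \cite{Ill}, generalizing this result and one of Sobolewski \cite{Sob}, proved that
a continuum of self-maps of the pseudo-arc which contains an injection is degenerate.
These results concern chainable continua and, as far as we know, the general question has remained open.
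We answer it in the negative for every $Z$.

The question is tied to the structure of products, since a nonconstant map $y\mapsto h_y$ of a continuum $Y$ into $\Homeo(Z)$
produces the shear $(z,y)\mapsto(h_y(z),y)$ of $Z\times Y$.
Call a homeomorphism $h:\prod_{i\in I}X_i\to\prod_{j\in J}Z_j$ {\it factorwise} iff there are a bijection $\pi:I\to J$ and homeomorphisms
$h_i:X_i\to Z_{\pi(i)}$ such that $h(x)_{\pi(i)}=h_i(x_i)$, for all $x$ and $i$.
All autohomeomorphisms are known to be factorwise for the product of two pseudo-arcs (Bellamy and \L ysko \cite{BL}),
for arbitrary products of pseudo-arcs (Bellamy and Kennedy \cite{BK}) and for the product of the pseudo-arc and the pseudo-circle (Gammon \cite{Gam});
embeddings of the square of the pseudo-arc into itself were described by Chac\'on-Tirado, Illanes and Leonel \cite{CIL}.
Whether this rigidity holds for all hereditarily indecomposable factors is a problem going back to \cite{BL}.
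We confirm it for a large class of factors, but not for all.

Our starting point is the work of Kurili\'c \cite{Kur} on Vaught's conjecture.
By Theorem 4.1 of that paper, each isomorphism between finite products of nontrivial rooted trees acts coordinatewise, up to a permutation.
The reason is that the coordinate axes can be recognized from inside:
two elements below a given one are comparable in a single tree, while elements taken from two different axes are not.
Now a continuum is hereditarily indecomposable exactly when its subcontinua, under reverse inclusion, form a rooted tree.
So the sets $A\times B$, where $A$ and $B$ are subcontinua of two such spaces, form a product of rooted trees.
A homeomorphism is not given to us as a map of these sets, but the comparability test still applies:
the horizontal and the vertical continua through a point must have nested images under any map into a single hereditarily indecomposable continuum.
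We use this test to study the following questions, each of which has a negative answer for the solenoid.
\begin{itemize}\itemsep -0.2mm
\item[Q1] {\it Does every map $X\times Y\to Z$ depend on at most one variable?}\\
          The addition of a solenoid $\Sigma$ does not.
\item[Q2] {\it Is every continuum in the space $\Emb(E,Z)$ of embeddings of $E$ into $Z$ degenerate?}\\
          The translations of $\Sigma$ form a nondegenerate one.
\item[Q3] {\it Is every homeomorphism between products factorwise?}\\
          The shear $(x,y)\mapsto(x+y,y)$ of $\Sigma\times\Sigma$ is not.
\end{itemize}
Two properties of a single factor will connect Q1 with Q3.
\begin{df}\label{D}\rm
A continuum $X$ is {\it stiff} iff for each continuum $Y$ and each map $K:X\times Y\to X$ such that $K(\cdot,y_0)$ is the identity for some $y_0\in Y$,
we have $K(x,y)=x$, for all $x$ and $y$.
It is {\it prime} iff for all continua $Y$, $C$, $C'$ and each homeomorphism $h:C\times C'\to X\times Y$
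the $X$-coordinate of $h$ depends on at most one variable.
\end{df}
Let $\HI$ be the class of nondegenerate hereditarily indecomposable continua and $\PL$ the class of its members which embed in the plane.
Let $\DE$ be the class of all $X\in\HI$ such that each nonempty open subset of $X$ contains a nondegenerate continuum which is chainable or not tree-like,
and let $\CC:=\PL\cup\DE$.
\begin{rem}\rm
A continuum $X\in\HI$ belongs to $\DE$ whenever the pseudo-arcs contained in $X$ have a dense union.
In particular, this holds for the pseudo-circle and all pseudo-solenoids.
Also, $X\in\DE$ if $X$ has no nondegenerate tree-like subcontinuum, and if each nonempty open subset of $X$ has dimension at least $2$.
\end{rem}

Section \ref{S3} reduces Q3 to Q2 and the primeness of all factors but one.
Section \ref{S4} answers Q1 when one factor is chainable and shows that the members of $\DE$ are stiff.
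In Section \ref{S5} we answer Q2 for all $Z\in\HI$ and show that the members of $\PL$ are prime.
The consequences for products are collected in Section \ref{S6}.

Several tools are borrowed.
The map (\ref{EK}) below comes from the method of decomposition functions of Chang, J\'onsson and Tarski \cite{CJT}.
Separators obtained by moving a continuum across a small set, and close disjoint copies of a plane continuum,
were used by Oversteegen and Tymchatyn to estimate spans; see \cite{HO,HO2} for an account.
The passage from separators to chainability is due to Hoehn and Oversteegen \cite{HO}, and we quote their theorem as Fact \ref{FHO}.
Proposition \ref{Pdis} is a relative of the tree-likeness theorems of Rogers \cite{Rog} and of Boro\'nski, Prier, Smith and Sturm \cite{BPSS}.

\section{Preliminaries}\label{S2}
A {\it continuum} is a nonempty compact connected metric space, and all maps are continuous.
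Spaces of maps carry the uniform metric, and subcontinua are compared in the Hausdorff metric.
A {\it graph} is a compact connected one-dimensional polyhedron.
A continuum is {\it chainable} (resp.\ {\it tree-like}) iff for each $\ve>0$ it has a map into an interval (resp.\ a tree) whose fibres have diameter $<\ve$.
It is {\it acyclic} iff all its maps into the circle $S^1$ are null-homotopic.
A map $H$ on $X\times Y$ {\it depends on both variables} iff there is a point $(x,y)$ such that neither $H(\cdot,y)$ nor $H(x,\cdot)$ is constant.
Otherwise it is a function of one of the two variables alone.

For the next fact see \cite{Nad,IN}.
\begin{fac}\label{F1}
Let $X$ be a continuum. Then

(a) Any subcontinua $A\subset A'$ are joined by a continuous increasing family of subcontinua, called an order arc.
Thus, if $X$ is nondegenerate, each point lies in arbitrarily small nondegenerate subcontinua and in proper subcontinua arbitrarily close to $X$;

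(b) The subcontinua of $X$ form a compact space carrying a continuous strictly increasing real function $\mu$, called a Whitney map;

(c) If $F_0,F_1\subset F\subset X$ are closed and no continuum in $F$ meets both $F_0$ and $F_1$,
then $F$ is the union of two disjoint closed sets containing $F_0$ and $F_1$ respectively;

(d) If $X\in\HI$ and $x\in X$, then there is $x'\in X$ such that no proper subcontinuum contains both $x$ and $x'$.
\end{fac}
Claims (a)--(c) of the following fact are standard extension and dimension theory (see \cite{Eng}); (d) is due to Case and Chamberlin \cite{CC}.
Claim (e) combines two results: maps of continua onto hereditarily indecomposable continua are confluent (Cook \cite{Cook}),
and confluent maps induce monomorphisms of the first \v Cech cohomology groups (Lelek \cite{Lel}).
\begin{fac}\label{F2}
Let $G$ be a graph. Then

(a) A map into $G$ from a closed subset of a compact metric space extends to a neighbourhood.
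It extends to the whole space if that space has dimension $\leq1$ or if $G$ is a tree;

(b) If $A$ and $B$ are continua and $F:A\times B\to G$, then the maps $F(\cdot,y)$, $y\in B$, are homotopic to each other.
The product of two acyclic continua is acyclic;

(c) A compact metric space of dimension $\geq 2$ contains a continuum which is not acyclic.
If a map of a continuum into $S^1$ is not null-homotopic, then there is a minimal subcontinuum on which it is not null-homotopic;

(d) A continuum of dimension $\leq1$ whose maps into graphs are all null-homotopic is tree-like;

(e) If $g$ maps a continuum onto a hereditarily indecomposable continuum $D$, $\chi:D\to S^1$ and $\chi\circ g$ is null-homotopic, then $\chi$ is null-homotopic.
\end{fac}
\begin{fac}[Hoehn and Oversteegen \cite{HO}]\label{FHO}
Let $E$ be a hereditarily indecomposable continuum and $f$ a map of $E$ into a graph $G$.
Let $M\subset G\times(0,1)$ separate $G\times\{0\}$ from $G\times\{1\}$ in $G\times[0,1]$, and let $U\supset M$ be open.
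Then for each $\ve>0$ there is a map $(f',\f):E\to U$ such that $f'$ is $\ve$-close to $f$.
\end{fac}

\paragraph{Separators}
The first two statements of this paragraph are folklore, and the third is the form in which we apply Fact \ref{FHO}.
\begin{prop}\label{Psep}
Let $D_0$ and $D_1$ be disjoint subcontinua of $Z\in\HI$ and let $V$ be an open set meeting $D_0$.
Then there is a map $s:Z\to[-1,1]$ such that $s=-1$ on $D_0$, $s=1$ on $D_1$ and $|s|=1$ outside $V$.
\end{prop}
\dok
A continuum meeting both $D_0$ and $D_1$ is not contained in $D_0$. So it contains $D_0$ and meets $V$.
By Fact \ref{F1}(c), $Z\setminus V$ is the union of disjoint closed sets $C_0\supset D_0\setminus V$ and $C_1\supset D_1\setminus V$.
The closed sets $C_0\cup D_0$ and $C_1\cup D_1$ are disjoint, and Urysohn's lemma applies.
\kdok
\begin{prop}\label{Pcross}
Let $A$ and $B$ be continua, $a_0,a_1\in A$ and $b_0,b_1\in B$. Let $s:A\times B\to\R$ satisfy $s(a,b_0)\leq0\leq s(a,b_1)$, for all $a\in A$.
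Then $s^{-1}(0)$ contains a continuum meeting both $\{a_0\}\times B$ and $\{a_1\}\times B$.
\end{prop}
\dok
The function $s$ has a zero on each set $\{a\}\times B$, so we may assume that $a_0\neq a_1$.
Suppose that the required continuum does not exist. By Fact \ref{F1}(c) and Urysohn's lemma there is $s':A\times B\to[-1,1]$
equal to $-1$ on $\{a_0\}\times B$, equal to $1$ on $\{a_1\}\times B$, and such that $|s'|=1$ on $s^{-1}(0)$.
Then $(s,s')$ has no zero, so its norm is at least some $c>0$.
Take finite chains of points from $a_0$ to $a_1$ and from $b_0$ to $b_1$, so fine that on the four corners of each cell of the resulting grid
the values of $(s,s')$ differ by less than $c$.
Bilinear interpolation gives a map of a rectangle into $\R^2\setminus\{0\}$ whose first coordinate is $\leq 0$ on the bottom and $\geq0$ on the top,
and whose second coordinate is $-1$ on the left side and $1$ on the right side. This contradicts the Poincar\'e--Miranda theorem.
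\kdok
\begin{prop}\label{Psec}
Let $E\in\HI$ be one-dimensional, let $Y$ be a continuum, and let $S:E\times Y\to[-1,1]$ satisfy $S(\cdot,y)=-1$ and $S(\cdot,y')=1$, for some $y,y'\in Y$.
Then there is a map $\f$ of $E$ into an interval such that each fibre of $\f$ is contained in a set of the form $\{x:|S(x,p)|<1\}$, where $p\in Y$.
\end{prop}
\dok
Choose $y=y_0,y_1,\dots,y_N=y'$ in $Y$ such that the functions $u_k:=S(\cdot,y_k)$ satisfy $\|u_k-u_{k+1}\|<1/4$.
Let $f:E\to G$ be a canonical map into the nerve of a fine open cover in which each point belongs to at most two sets.
If the cover is fine enough, there are $v_k:G\to\R$ such that $v_0=-1$, $v_N=1$ and $\|u_k-v_k\circ f\|<1/8$.
Let $u:E\times[0,N]\to\R$ and $v:G\times[0,N]\to\R$ be obtained from the $u_k$ and the $v_k$ by linear interpolation.

The zero set of $v$ separates the two ends of $G\times[0,N]$.
By Fact \ref{FHO} there is a map $(f',\f)$ of $E$ into $\{|v|<1/8\}$ such that $\|v_k\circ f'-v_k\circ f\|<1/8$, for all $k$.
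Thus $|u(x,\f(x))|<3/8$, for all $x\in E$.
If $\f(x)\in[k,k+1]$, it follows that $|u_k(x)|<3/8+1/4<1$.
\kdok

\section{Prime continua}\label{S3}
From now on all index sets are nonempty and countable.
We note that a product of two nondegenerate continua is not hereditarily indecomposable, because the two slices through a point are not nested.
The hypothesis on embeddings in the next theorem will be removed by Theorem \ref{Temb}.
\begin{te}\label{Ttrans}
Let $X_i\in\HI$, for $i\in I$, let $Z_j\in\HI$, for $j\in J$, and let $0\in I$.
Suppose that $X_i$ is prime for each $i\neq0$, and that none of the spaces $\Emb(X_0,Z_j)$ contains a nondegenerate continuum.
Then each homeomorphism $h:\prod_{i\in I}X_i\to\prod_{j\in J}Z_j$ is factorwise.
\end{te}
\dok
Let $i\neq0$ and regard $x_i$ as a function of $z=h(x)$.
Since $X_i$ is prime, for each $j$ this function either depends on $z_j$ alone or does not depend on $z_j$.
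If the second alternative held for all $j$, the function would be constant on a dense set and, hence, constant, which is false.
So there are $j(i)\in J$ and a surjection $g_i:Z_{j(i)}\to X_i$ such that $x_i=g_i(z_{j(i)})$.

Let $P:=\prod_{i\neq0}X_i$ and $I_j:=\{i\neq0:j(i)=j\}$. For $p\in P$ we have
\begin{equation}\label{EW}\textstyle
h[X_0\times\{p\}]=\prod_{j\in J}W_j(p),\quad\mbox{where }\; W_j(p):=\{z\in Z_j:\forall i\in I_j\;\;g_i(z)=p_i\}.
\end{equation}
The sets $W_j(p)$ are the projections of a copy of $X_0$, so they are continua, and exactly one of them is nondegenerate.
For each $j$ the set of all $p$ such that $W_j(p)$ is nondegenerate is open, by the continuity of $h$.
Since $P$ is connected, the nondegenerate factor in (\ref{EW}) has the same index $j_0$ for all $p$.

Thus the maps $x\mapsto h(x,p)_{j_0}$, $p\in P$, form a continuum in $\Emb(X_0,Z_{j_0})$, and so they are all equal to one embedding $h_0$.
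It is onto, because $h$ is onto. Hence $W_{j_0}(p)=Z_{j_0}$, for all $p$, which gives $I_{j_0}=\emptyset$.
For $j\neq j_0$ the surjection $(g_i)_{i\in I_j}:Z_j\to\prod_{i\in I_j}X_i$ has the one-point fibres $W_j(p)$, so it is a homeomorphism.
Since $Z_j\in\HI$, we get $|I_j|=1$.
We finish by defining $\pi(0):=j_0$, and $\pi(i):=j(i)$ and $h_i:=g_i^{-1}$, for $i\neq0$.
\kdok
To verify primeness we attach a family of self-maps of $X$ to each homeomorphism $h:C\times C'\to X\times Y$.
Let $H:C\times C'\to X$ be the first coordinate of $h$, write $h^{-1}=(c,c')$, and define
\begin{equation}\label{EK}
K(x,y,y'):=H(c(x,y),c'(x,y')),\quad\mbox{for $x\in X$ and $y,y'\in Y$}.
\end{equation}
Then $K(\cdot,y,y)$ is the identity for each $y\in Y$, and
\begin{equation}\label{EK2}
h(a,b)=(x,y)\;\land\;h(a',b')=(x,y')\;\Rightarrow\;K(x,y,y')=H(a,b').
\end{equation}
\begin{prop}\label{Pstiff}
Each stiff continuum $X\in\HI$ is prime.
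\end{prop}
\dok
By stiffness, applied to the parameter continuum $Y\times Y$, we have $K(x,y,y')=x$, for all $x$, $y$ and $y'$.
So, by (\ref{EK2}), $H(a,b)=H(a',b')=x$ implies that $H(a,b')=x$.

Suppose that there is a point $(a,b')$ such that the continua $H[\{a\}\times C']$ and $H[C\times\{b'\}]$ are both nondegenerate.
They meet, so they are nested, and they have a common point $x\neq H(a,b')$.
Writing $x=H(a,b)=H(a',b')$ we obtain a contradiction.
\kdok

\section{Maps of products}\label{S4}
In this section $X$ and $Y$ are arbitrary continua and $Z\in\HI$.
We first find a normal form for a map $X\times Y\to Z$ depending on both variables, and then derive two obstructions to the existence of such a map.

\subsection{Minimal boxes}
Fix $H:X\times Y\to Z$. A {\it box} is a set $A\times B$, where $A\subset X$ and $B\subset Y$ are subcontinua.
Its {\it rows} are the continua $H[A\times\{y\}]$, $y\in B$, its {\it columns} are the continua $H[\{x\}\times B]$, $x\in A$,
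and its {\it image} is $H[A\times B]$.
\begin{prop}\label{Pbox}
If $H$ depends on both variables, then there is a box $A\times B$ with a nondegenerate image $D$ such that
\begin{itemize}\itemsep -0.4mm
\item[\rm (a)] All rows and all columns of $A\times B$ are equal to $D$;
\item[\rm (b)] If $A_1$ is a proper subcontinuum of $A$, then each row of $A_1\times B$ is different from $D$ and is disjoint from some other row of $A_1\times B$;
\item[\rm (c)] If $B_1$ is a proper subcontinuum of $B$, then each column of $A\times B_1$ is different from $D$ and is disjoint from some other column of $A\times B_1$.
\end{itemize}
\end{prop}
The proof uses the following claim, which also holds with rows and columns interchanged.
\begin{cla}\label{Crow}\rm
If the image $D$ of a box is not a row, then all its columns are equal to $D$, and each row is disjoint from some other row.
\end{cla}
\dok
Let $Q\subset D$ be a continuum meeting every row.
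By compactness, among $Q$ and the rows there is a continuum $L$ with the largest value of $\mu$.
It contains $Q$, because it meets $Q$. Hence $L$ meets every row, and so it contains every row.
Thus $L=D$ and, since $D$ is not a row, $Q=D$.
Each column meets every row, so it equals $D$. A row is different from $D$, so it cannot meet every row.
\kdok
\noindent{\bf Proof of Proposition \ref{Pbox}.}
Call a box {\it balanced} iff its image is nondegenerate and is both a row and a column.
Take $(x,y)$ such that $H(\cdot,y)$ and $H(x,\cdot)$ are not constant.
Using order arcs we obtain a path of boxes which expands $X\times\{y\}$ to $X\times Y$ and then shrinks $X\times Y$ to $\{x\}\times Y$.
All these boxes have nondegenerate images.
The parameters at which the image is a row form a closed set containing the starting point,
and those at which it is a column form a closed set containing the end point.
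By Claim \ref{Crow} the two sets cover the parameter interval. So they meet, and a balanced box exists.

Let $D$ be its image. The balanced boxes with image $D$ form a compact set, so one of them, say $A\times B$, minimizes $\mu(A)+\mu(B)$.
Choose $x^*\in A$ whose column is $D$, and let $A_1$ be a proper subcontinuum of $A$ containing $x^*$.
The image of $A_1\times B$ is $D$ and is a column. By minimality it is not a row, and by Claim \ref{Crow} all columns of $A_1\times B$ are equal to $D$.
Since $A_1$ can be taken arbitrarily close to $A$, all columns of $A\times B$ are equal to $D$.
The rows are treated in the same way, and (a) is proved.

Now let $A_1$ be any proper subcontinuum of $A$. By (a) the image of $A_1\times B$ is $D$ and is a column, so by minimality it is not a row.
Thus (b) follows from Claim \ref{Crow}, and (c) is symmetric.
\kdok

\subsection{Products with a chainable factor}
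\begin{te}\label{Tchain}
If all proper subcontinua of $X$ are chainable, in particular if $X$ is chainable, then each map $H:X\times Y\to Z$ depends on at most one variable.
\end{te}
\dok
Suppose that $H(\cdot,y)$ and $H(x,\cdot)$ are not constant.
By Fact \ref{F1}(a), $H(\cdot,y)$ is not constant on some proper subcontinuum containing $x$, so we may assume that $X$ is chainable.
Let $A$, $B$ and $D$ be as in Proposition \ref{Pbox} and let $\eta:=\diam D$.
By chainability and uniform continuity there are a map $f:A\to[0,1]$ and $\delta>0$ such that
\begin{equation}\label{Ef}
|f(x)-f(a)|<\delta\;\Rightarrow\; d(H(x,y),H(a,y))<\eta/8,\quad\mbox{for all $x,a\in A$ and $y\in B$}.
\end{equation}
Let $A_1$ be a proper subcontinuum of $A$, so close to $A$ that each point of $f[A]$ is at distance $<\delta$ from the interval $T:=f[A_1]$.

Fix $x_0\in A$ and $y_0\in B$. By Proposition \ref{Pbox}(b), some row of $A_1\times B$ is disjoint from $H[A_1\times\{y_0\}]$,
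and then so are all nearby rows.
Hence, if $B_1$ is a proper subcontinuum of $B$ containing $y_0$ and sufficiently close to $B$, there is $y_1\in B_1$ such that
\begin{equation}\label{E1}
H[A_1\times\{y_0\}]\cap H[A_1\times\{y_1\}]=\emptyset,\quad\mbox{and also }\;\diam H[\{x_0\}\times B_1]>\eta/2 .
\end{equation}
By Proposition \ref{Pbox}(c) there is $x_1\in A$ such that
\begin{equation}\label{E2}
H[\{x_0\}\times B_1]\cap H[\{x_1\}\times B_1]=\emptyset .
\end{equation}

Let $V\subset Z$ be an open set of diameter $<\eta/4$ meeting $H[A_1\times\{y_0\}]$,
and let $s$ be given by Proposition \ref{Psep} for $V$ and the two rows in (\ref{E1}).
Let $a_0,a_1\in A_1$ be points at which $f|A_1$ attains its minimum and its maximum.
Proposition \ref{Pcross}, applied to $s\circ H$ on $A_1\times B_1$, gives a continuum $R\subset A_1\times B_1$ such that $H[R]\subset V$,
containing points $r_0$ and $r_1$ whose first coordinates are $a_0$ and $a_1$.

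Let $\rho:[0,1]\to T$ be the nearest point retraction and define $s':A\times R\to\R$ by
$$
s'(x,(a,y)):=f(a)-\rho(f(x)).
$$
Then $s'(x,r_0)\leq0\leq s'(x,r_1)$, for all $x\in A$.
By Proposition \ref{Pcross} again, the zero set of $s'$ contains a continuum $\Gamma$ meeting $\{x_0\}\times R$ and $\{x_1\}\times R$. Consider the continuum
$$
W:=\{H(x,y):(x,(a,y))\in\Gamma\}.
$$
For $(x,(a,y))\in\Gamma$ we have $|f(x)-f(a)|<\delta$ and $H(a,y)\in V$. So $\diam W\leq\eta/2$, by (\ref{Ef}).
On the other hand, $W$ meets both of the disjoint continua in (\ref{E2}), and therefore contains them.
By (\ref{E1}), $\diam W>\eta/2$, which is a contradiction.
\kdok

\subsection{Displaced continua and the class $\DE$}
\begin{prop}\label{Pdis}
Let $E$ be a subcontinuum of $Z$ and let $H:E\times Y\to Z$. Suppose that there are $y_0,y_1\in Y$ such that
$H(x,y_0)=x$, for all $x\in E$, and $H[E\times\{y_1\}]\cap E=\emptyset$. Then
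\begin{itemize}\itemsep -0.4mm
\item[\rm (a)] All subcontinua of $E$ are acyclic, and so $\dim E\leq1$;
\item[\rm (b)] If $\dim H[E\times Y]\leq1$, then $E$ is tree-like;
\item[\rm (c)] No nondegenerate subcontinuum of $E$ is chainable.
\end{itemize}
\end{prop}
\begin{cla}\label{Ckill}\rm
Let $A\times B\subset E\times Y$ be a box such that $y_0\in B$ and $H[A\times\{y\}]\cap A=\emptyset$, for some $y\in B$.
Then each map $\chi$ of $Z':=H[A\times B]$ into a graph $G$ is null-homotopic on $A$.
\end{cla}
\dok
Take an open set $V\subset Z'$ meeting $A$, so small that $\chi[V]$ lies in a tree $T\subset G$.
Let $s:Z'\to[-1,1]$ be given by Proposition \ref{Psep} for $V$ and the continua $A$ and $H[A\times\{y\}]$.
Then $\chi$ maps $\{s=0\}$ into $T$. By Fact \ref{F2}(a) there is a map $\chi':Z'\to G$ which agrees with $\chi$ on $\{s\leq0\}$ and maps $\{s\geq0\}$ into $T$.
On $A$ we have $\chi=\chi'\circ H(\cdot,y_0)$. By Fact \ref{F2}(b) this map is homotopic to $\chi'\circ H(\cdot,y)$, which takes values in $T$.
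\kdok
\noindent{\bf Proof of Proposition \ref{Pdis}.}
(a) Suppose that some subcontinuum of $E$ is not acyclic. By Fact \ref{F2}(c) there are a continuum $A\subset E$ and a map $\chi:A\to S^1$
which is not null-homotopic, but is null-homotopic on each proper subcontinuum.
Extend $\chi$ to an open set $N\supset A$.
As $B$ runs through an order arc from $\{y_0\}$ to $Y$, the continuum $H[A\times B]$ grows continuously from $A$ to a strictly larger continuum.
So we can choose $B\ni y_0$ such that $A\subsetneq H[A\times B]\subset N$. Take $y\in B$ such that $H[A\times\{y\}]\not\subset A$.

By Claim \ref{Ckill} this row meets $A$, say $H(a,y)\in A$, where $a\in A$.
Let $A_1$ be a proper subcontinuum of $A$ containing $a$, so close to $A$ that $D:=H[A_1\times\{y\}]$ is not contained in $A$. Then $D\supset A$.
By Fact \ref{F2}(b) the restriction of $\chi\circ H(\cdot,y)$ to $A_1$ is homotopic to $\chi|A_1$, so it is null-homotopic.
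By Fact \ref{F2}(e), $\chi$ is null-homotopic on $D$ and, hence, on $A$, which is a contradiction.
The inequality $\dim E\leq 1$ now follows from Fact \ref{F2}(c).

(b) By Fact \ref{F2}(a) each map of $E$ into a graph extends to $H[E\times Y]$, so it is null-homotopic by Claim \ref{Ckill}. We apply Fact \ref{F2}(d).

(c) If $A\subset E$ is a nondegenerate continuum, then $H$ depends on both variables on $A\times Y$. We apply Theorem \ref{Tchain}.
\kdok
\begin{te}\label{Td}
Each $X\in\DE$ is stiff and, hence, prime.
\end{te}
\dok
Let $K:X\times Y\to X$, where $K(\cdot,y_0)$ is the identity, and suppose that the open set $U$ of all $x$ such that $K(x,\cdot)$ is not constant is nonempty.
Each $x\in U$ has a closed neighbourhood $N$ such that $K[N\times\{y\}]\cap N=\emptyset$, for some $y\in Y$.
By Proposition \ref{Pdis}(a) all continua in $N$ are acyclic, so $\dim N\leq1$.
By the sum theorem, each compact subset of $U$ has dimension $\leq1$.

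Fix $x\in U$. Using an order arc, choose a continuum $B\ni y_0$ such that $K[\{x\}\times B]$ is nondegenerate and contained in $U$.
Choose $y_1\in B$ such that $K(x,y_1)\neq x$.
There is an open set $O\ni x$ such that $K[O\times B]\subset U$ and $K[O\times\{y_1\}]\cap O=\emptyset$.
By (b) and (c) of Proposition \ref{Pdis}, applied to the restriction of $K$ to $E\times B$,
each nondegenerate continuum $E\subset O$ is tree-like and not chainable.
This contradicts $X\in\DE$. So $X$ is stiff, and it is prime by Proposition \ref{Pstiff}.
\kdok

\section{Continua of embeddings and plane continua}\label{S5}
In both theorems of this section we find a continuum to which Proposition \ref{Pdis} applies,
and then use Proposition \ref{Psec} to show that it has a nondegenerate chainable subcontinuum after all.

\subsection{The class $\HI$: spaces of embeddings}
\begin{te}\label{Temb}
If $Z\in\HI$ and $E$ is a nondegenerate continuum, then $\Emb(E,Z)$ contains no nondegenerate continuum.
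In particular, $\Homeo(Z)$ contains no nondegenerate continuum.
\end{te}
\dok
Suppose that $Y\subset\Emb(E,Z)$ is a continuum with two different elements $y_0$ and $y_1$, and let $H(x,y):=y(x)$.
Replacing $E$ by a small nondegenerate subcontinuum containing a point at which $y_0$ and $y_1$ differ, we may assume that $y_0[E]\cap y_1[E]=\emptyset$.
We identify $E$ with $y_0[E]$. Then $E\in\HI$ and, by Proposition \ref{Pdis}, $E$ is one-dimensional and not chainable.

Let $\ve>0$. The function $d(H(x,y),H(x',y))$ is positive on the compact set of all $(x,x',y)$ such that $d(x,x')\geq\ve$. So there is $\delta>0$ such that
\begin{equation}\label{Einj}
d(H(x,y),H(x',y))<\delta\;\Rightarrow\;d(x,x')<\ve,\quad\mbox{for all $x,x'\in E$ and $y\in Y$}.
\end{equation}
Let $V\subset Z$ be an open set of diameter $<\delta$ meeting $y_0[E]$,
and let $s$ be given by Proposition \ref{Psep} for $V$ and the continua $y_0[E]$ and $y_1[E]$.
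The function $S:=s\circ H$ satisfies $S(\cdot,y_0)=-1$ and $S(\cdot,y_1)=1$.
If $|S(x,y)|<1$, then $H(x,y)\in V$. So, by (\ref{Einj}), each set $\{x:|S(x,y)|<1\}$ has diameter $\leq\ve$.
By Proposition \ref{Psec}, $E$ has a map into an interval with fibres of diameter $\leq\ve$.
Since $\ve$ was arbitrary, $E$ is chainable, which is a contradiction.
\kdok

\subsection{The class $\PL$: primeness}
\begin{te}\label{Tpl}
Each $X\in\PL$ is prime.
\end{te}
Let $X\subset\R^2$ and let $h:C\times C'\to X\times Y$ be a homeomorphism whose first coordinate $H$ depends on both variables.
Define $K$ by (\ref{EK}), and take $A\subset C$, $B\subset C'$ and $D\subset X$ as in Proposition \ref{Pbox}.
Fix a point $x$ and nondegenerate continua $E$ and $E^+$ such that $x\in E\subsetneq E^+\subsetneq D$.
We will reach a contradiction after two claims.
\begin{cla}\label{Cnear}\rm
For each $\delta>0$ there are $y,y'\in Y$ such that $g:=K(\cdot,y,y')$ is $\delta$-close to the identity and $g[E]\cap E=\emptyset$.
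\end{cla}
\dok
We may assume that the closed $\delta$-neighbourhood of $E$ does not contain $E^+$.
By Proposition \ref{Pbox}(a) the compact set $R:=\{(a,b)\in A\times B:H(a,b)=x\}$ projects onto $B$.
Since $K$ is uniformly continuous and each $K(\cdot,y,y)$ is the identity, $R$ is the union of finitely many compact sets $R_k$ with the following property:
if $(x,y)$ and $(x,y')$ belong to $h[R_k]$, then $K(\cdot,y,y')$ is $\delta$-close to the identity.
For some $k$ the projection $B_k$ of $R_k$ has nonempty interior in $B$. Fix $(a,b)\in R_k$.

Suppose that $H[\{a\}\times B_k]\subset E^+$. By Fact \ref{F1}(a) each point of $B$ lies in a proper subcontinuum $B'$ of $B$ meeting $B_k$.
By Proposition \ref{Pbox}(c), $H[\{a\}\times B']$ is a proper subcontinuum of $D$. It meets $E^+$, so its union with $E^+$ is also a proper subcontinuum of $D$.
Since $H[\{a\}\times B]=D$, each point of $D$ lies together with $x$ in a proper subcontinuum of $D$. This contradicts Fact \ref{F1}(d).

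Thus there is $(a',b')\in R_k$ such that $H(a,b')\notin E^+$.
Write $h(a,b)=(x,y)$ and $h(a',b')=(x,y')$.
The map $g:=K(\cdot,y,y')$ is $\delta$-close to the identity, so $g[E]\not\supset E^+$.
By (\ref{EK2}) we have $g(x)\notin E^+$, so $g[E]\not\subset E^+$.
Hence $g[E]$ is disjoint from $E^+$ and, in particular, from $E$.
\kdok
By Claim \ref{Cnear}, Proposition \ref{Pdis} applies to $E$ and $K$, with the parameter continuum $Y\times Y$.
So $E$ is acyclic and one-dimensional, and it has no nondegenerate chainable subcontinuum.
Fix three pairwise disjoint nondegenerate subcontinua $E_1$, $E_2$ and $E_3$ of $E$.
\begin{cla}\label{Cthree}\rm
If $\ve>0$ is smaller than the mutual distances of $E_1$, $E_2$ and $E_3$,
then one of these continua has a map into an interval with fibres of diameter $\leq2\ve$.
\end{cla}
\dok
Take $g$ from Claim \ref{Cnear} for $\delta=\ve/4$.
The vector $g(u)-v$ is nonzero for all $u,v\in E$. Since $E\times E$ is acyclic, this vector has a continuous argument $\Theta(u,v)\in\R$. Let
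$$
\Psi(u,v):=\Theta(u,v)-\Theta(v,u).
$$
If $|u-v|\geq\ve$, then $g(u)-v$ has positive inner product with $u-v$, while $g(v)-u$ has negative inner product with $u-v$.
So $\Psi(u,v)\neq0$ and, by compactness, there is $c>0$ such that $|\Psi(u,v)|\geq c$ whenever $|u-v|\geq\ve$.

In particular, $\Psi$ has a constant sign on each set $E_i\times E_j$, where $i\neq j$, and the opposite sign on $E_j\times E_i$.
These signs orient the edges of a triangle, and an oriented triangle always has a vertex with one incoming and one outgoing edge.
So there are an index $i$ and points $v_0,v_1\in E$ such that $\Psi(u,v_0)\leq-c$ and $\Psi(u,v_1)\geq c$, for all $u\in E_i$.
Define $S:=\max\{-1,\min\{1,\Psi/c\}\}$ on $E_i\times E$.
Then $S(\cdot,v_0)=-1$ and $S(\cdot,v_1)=1$, and $|S(u,v)|<1$ implies that $|u-v|<\ve$.
We apply Proposition \ref{Psec}.
\kdok
\noindent{\bf Proof of Theorem \ref{Tpl}.}
One of the continua $E_1$, $E_2$, $E_3$ satisfies the conclusion of Claim \ref{Cthree} for arbitrarily small $\ve$, so it is chainable.
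This contradicts Proposition \ref{Pdis}(c). Thus $H$ depends on at most one variable.
\kdok

\section{Products of continua from $\CC$}\label{S6}
We now combine the transfer theorem of Section \ref{S3} with the results of Sections \ref{S4} and \ref{S5}.
\begin{te}\label{Tmain}
Let $X=\prod_{i\in I}X_i$ and $Z=\prod_{j\in J}Z_j$ be countable products of members of $\HI$, where $X_i\in\CC$ for all $i\in I$ with at most one exception. Then
\begin{itemize}\itemsep -0.4mm
\item[\rm (a)] Each homeomorphism $X\to Z$ is factorwise;
\item[\rm (b)] $X$ and $Z$ are homeomorphic iff there is a bijection $\pi:I\to J$ such that $X_i$ is homeomorphic to $Z_{\pi(i)}$, for all $i\in I$;
\item[\rm (c)] $\Homeo(X)$ contains no nondegenerate continuum;
\item[\rm (d)] If all proper subcontinua of each $X_i$ are chainable, then each coordinate of any map $X\to Z$ depends on at most one variable.
\end{itemize}
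\end{te}
\dok
(a) Choose $0\in I$ such that $X_i\in\CC$, for $i\neq0$.
These factors are prime, by Theorems \ref{Td} and \ref{Tpl}.
By Theorem \ref{Temb} the spaces $\Emb(X_0,Z_j)$ contain no nondegenerate continuum. So Theorem \ref{Ttrans} applies.

(b) This follows from (a).

(c) Let $Y\subset\Homeo(X)$ be a continuum and let $i\in I$.
For each $j\in I$ the set of all $h\in Y$ whose $j$-th coordinate depends on $x_i$ is open in $Y$, and by (a) these sets partition $Y$.
So all $h\in Y$ induce the same permutation $\pi$ of $I$.
The maps $h_i$, $h\in Y$, form a continuum in $\Emb(X_i,X_{\pi(i)})$, and by Theorem \ref{Temb} they coincide.

(d) Let $H:X\to Z_j$. By Theorem \ref{Tchain}, for each $i$ the map $H$ either depends on $x_i$ alone or does not depend on $x_i$.
If the second alternative holds for all $i$, then $H$ is constant on a dense set and, hence, constant.
\kdok
\begin{rem}\rm
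Theorem \ref{Temb} holds for every member of $\HI$, but we have not proved Theorem \ref{Tmain}(a) for all products of members of $\HI$.
What is missing is the statement that every member of $\HI$ is prime.
By Theorem \ref{Tmain}(a), a product with an autohomeomorphism which is not factorwise would have at least two factors
which do not embed in the plane, each containing a nonempty open set in which all nondegenerate continua are tree-like and none is chainable.
By Theorem \ref{Temb} it could not be obtained by a shear.
The proof of Theorem \ref{Temb} does not reach this case, because it uses injectivity in (\ref{Einj}),
while we have no reason to expect that the maps $K(\cdot,y,y')$ defined by (\ref{EK}) are injective.
We also do not know whether chainability can be omitted from Theorem \ref{Tchain}.
\end{rem}

\end{document}
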